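\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{amssymb}

\newcommand{\Eqg}{E_\text{QG}}
\newcommand{\Epl}{E_\text{Pl}}
\newcommand{\lf}{\text{lf}}
\newcommand{\cin}{\text{ci1}}
\newcommand{\cia}{\text{ci2}}
\newcommand{\diff}{\mathrm{d}}

\title{\boldmath Pushing the curvature-induced quantum gravity scales beyond the Planck energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
In the symmetry-deformed scenario of quantum gravity, the time-of-flight (TOF) delay of a photon has one locally-flat and two curvature-induced terms. Gamma-ray bursts (GRBs) currently limit the corresponding energy scales only to $0.5\Epl$ and $0.04\Epl$, because the three terms can cancel at the redshifts of the two best bursts. We remove this degeneracy by requiring that the passage time of a photon, read by a local observer, have a definite value. If there is no preferred observer, we prove that both curvature-induced terms must then vanish. They are excluded at every energy scale, and the limit on the locally-flat scale becomes $9\Epl$. If preferred observers are allowed, one of the terms changes the local speed of light by an amount that grows as the fifth power of the cosmic temperature. Requiring this change to be below unity during nucleosynthesis, we obtain from the GRB data limits of $6\Epl$ for the locally-flat scale and $1.8\Epl$ for the curvature-induced scale, at 95\% credibility. These are about 12 and 45 times the present limits.
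}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Quantum gravity (QG) may make the speed of light in vacuum depend on the photon energy \cite{Addazi}. The resulting time-of-flight (TOF) delay grows with distance, so gamma-ray bursts (GRBs) are sensitive to it even when it is suppressed by the Planck energy $\Epl=1.22\times10^{19}\,$GeV \cite{AC98}. With the delay formula of Jacob \& Piran (hereafter JP08) \cite{JP}, GRBs 090510 and 221009A place the scale of a linear effect above $(5-11)\Epl$ \cite{Vasileiou,PO,LHAASO}.

Spacetime curvature could change the redshift dependence of the delay. When the relativistic symmetries are broken, this dependence is essentially arbitrary \cite{Rosati,Pfeifer,ARB,Caroff}. When they are only deformed, so that no observer is preferred, it is restricted. For this scenario Amelino-Camelia et al.\ (hereafter A24) \cite{A24}, building on refs.~\cite{AMMR,Rosati}, obtained a formula with the JP08 term and two curvature-induced terms. Ofengeim \& Piran (hereafter OP25) \cite{OP} fitted it to six GRBs. They found $\Eqg^\text{(lf)}\gtrsim0.5\Epl$ for the locally-flat scale and $\Eqg^\text{(ci)}\gtrsim0.04\Epl$ for the curvature-induced scale. To our knowledge these are still the best limits on the full formula. They are weak because only two bursts are precise, while there are three parameters.

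In this work the missing information comes from the way delays add up along a light ray. The closest earlier result is that of Rosati et al.~\cite{Rosati}. They showed that the JP08 formula corresponds to undeformed translations, and regarded deformed translations as a relativistic way to obtain other formulae. We show that these other formulae cannot hold for all observers if local time readings are unambiguous. Consistency arguments against deformed symmetries have been given before, using boosts in flat spacetime \cite{SU,Hossenfelder,LiZhu}. The usual reply is that locality is relative, so that only an observer at an event describes it reliably \cite{Taming,RL}. Our argument uses no boosts, and each observer in it reports only what happens at that observer's own position. We use no new timing data: the improvement rests on physical conditions that are stated explicitly below.

Section~\ref{sec:data} gives the GRB data. In section~\ref{sec:ci} we derive the composition law for delays, show that it eliminates the curvature-induced terms, and trace this to the symmetry algebra. In section~\ref{sec:bayes} we obtain numerical limits, including for the case of preferred observers. Section~\ref{sec:future} describes what is left for future observations, and section~\ref{sec:concl} gives a summary and the caveats.

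\section{Gamma-ray burst limits on TOF delays}
\label{sec:data}

Following OP25, we describe a burst by the dimensionless lag
\begin{equation}
\kappa=H_0\Delta t\,\frac{\Epl}{\Delta E},
\end{equation}
where $\Delta t$ is the delay between photons whose observed energies differ by $\Delta E$. We use only the two most precise bursts, listed in table~\ref{tab:data}. The intervals for the other four bursts of OP25 are at least seven times wider. To allow a direct comparison we also adopt the likelihood of OP25. It is a Gaussian whose mean $\bar\kappa$ is the midpoint of the interval and whose standard deviation $\sigma_\kappa$ is a quarter of its width.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccccc}
\hline\hline
GRB & $z$ & $\kappa$ (95\%) & $\bar\kappa$ & $\sigma_\kappa$ & $f_\lf$ & $f_\cin$ & $f_\cia$\\
\hline
221009A & 0.151 & $-0.017...0.019$ & 0.001 & 0.009 & 0.1563 & 0.02122 & 0.03871\\
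090510 & 0.903 & $-0.091...0.19$ & 0.0495 & 0.0703 & 1.001 & 0.5443 & 0.7359\\
\hline\hline
\end{tabular}
\caption{Intervals for $\kappa$, compiled by OP25 from refs.~\cite{PO,LHAASO} and \cite{Vasileiou}, and the coefficients of eq.~\eqref{eq:A24}.}
\label{tab:data}
\end{table}

We set $c=1$ and $\ell=1/\Epl$. The expansion rate is $H=H_0h(z)$ with $H_0=67.4\,$km\,s$^{-1}$Mpc$^{-1}$. At GRB redshifts $h^2=0.315(1+z)^3+0.685$ \cite{Planck}. We define
\begin{equation}
g(z)=\frac{1+z}{h(z)},\qquad D(z)=\int_0^z\frac{\diff z'}{h(z')} ,
\end{equation}
so that $D$ is the comoving distance in units of $1/H_0$.

\section{Consistency of curvature-induced effects in the symmetry-deformed scenario}
\label{sec:ci}

\subsection{Formalism}
\label{sec:formalism}

Introduce the polynomial
\begin{equation}
\label{eq:P}
P(w)=\eta_\lf+\eta_\cin(1-w)+\eta_\cia(1-w^2).
\end{equation}
The A24 formula (their eq.~(3.4), with $\eta_{1,2,3}$ renamed as in OP25) for a source at redshift $z_s$ is
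\begin{equation}
\label{eq:A24}
\kappa=\int_0^{z_s} g\,P(u^2)\,\diff z\equiv\eta_\lf f_\lf+\eta_\cin f_\cin+\eta_\cia f_\cia,
\qquad u(z)=1-\frac{D(z)}{g(z)} .
\end{equation}
A constant $P$ gives the JP08 formula. The energy scales are
\begin{equation}
\Eqg^\text{(lf)}=\frac{\Epl}{|\eta_\lf|},\qquad
\Eqg^\text{(ci)}=\frac{\Epl}{\max(|\eta_\cin|,|\eta_\cia|)} .
\end{equation}
The coefficients in table~\ref{tab:data} follow from Simpson's rule on the nodes of table~\ref{tab:nodes}. With them, $\kappa$ vanishes for both bursts along the line $(\eta_\lf,\eta_\cin,\eta_\cia)\propto(1,14.0,-11.7)$. This reproduces the degeneracy found by OP25.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|cc|cccccc}
\hline\hline
$z$ & 0 & 0.0755 & 0.151 & 0.1505 & 0.301 & 0.4515 & 0.602 & 0.7525 & 0.903\\
\hline
$g$ & 1 & 1.0364 & 1.0662 & 1.0661 & 1.1080 & 1.1306 & 1.1385 & 1.1359 & 1.1261\\
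$D$ & 0 & 0.0741 & 0.1455 & 0.1450 & 0.2788 & 0.4015 & 0.5135 & 0.6157 & 0.7089\\
$u^2$ & 1 & 0.8621 & 0.7457 & 0.7464 & 0.5600 & 0.4159 & 0.3013 & 0.2097 & 0.1372\\
$\tilde u^2$ & 2.9204 & --- & --- & 2.3377 & 1.9269 & 1.6178 & 1.3727 & 1.1709 & 1\\
\hline\hline
\end{tabular}
\caption{Integration nodes for $z_s=0.151$ (two intervals) and $z_s=0.903$ (six intervals). The last row, with $\tilde u=1+[D(0.903)-D]/g$, is used in section~\ref{sec:est}.}
\label{tab:nodes}
\end{table}

We also need the formula for a detector other than ours. Let a source $S$ emit a hard photon together with a soft photon of negligible energy. Let them reach our detector $C$, where the hard one has energy $E$. Place a comoving observer $B$ on the same ray at redshift $z_B<z_s$. For $B$ the energy is $(1+z_B)E$, and redshifts are given by $1+\hat z=(1+z)/(1+z_B)$. Writing the A24 formula in $B$'s variables and changing back to $z$ gives
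\begin{equation}
\label{eq:SB}
\Delta t_{SB}=\frac{\ell E}{(1+z_B)H_0}\int_{z_B}^{z_s}g\,P(u_B^2)\,\diff z,
\qquad u_B(z)=1-\frac{D(z)-D(z_B)}{g(z)} .
\end{equation}

\subsection{Composition of delays}
\label{sec:comp}

We consider two conditions.
\begin{itemize}
\item[(L)] \emph{Local readings are unambiguous.} A comoving observer assigns a definite time and energy to a photon at the observer's own position, whether it is emitted, detected or just passing there. These readings and the direction determine the later motion of the photon.
\item[(R)] \emph{No observer is preferred.} The same delay formula holds for every pair of comoving observers joined by a light ray.
\end{itemize}
Condition (R) is part of the definition of the symmetry-deformed scenario. Condition (L) is what allows one to speak of \emph{the} time read by the observer at the source or at the detector, as refs.~\cite{AMMR,Rosati,A24} do. It says nothing about distant events and so is compatible with relative locality.

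By (L), the hard photon passes $B$ a definite time $\Delta t_{SB}$ after the soft one. Let $B$ emit a second soft photon at that moment. Soft photons obey general relativity, so this one reaches $C$ a time $(1+z_B)\Delta t_{SB}$ after the first. By (L) again, the hard photon continues as though $B$ had emitted it, and it arrives a further $\Delta t_{BC}$ later. To leading order in $\ell$, therefore,
\begin{equation}
\label{eq:comp}
\Delta t_{SC}=(1+z_B)\,\Delta t_{SB}+\Delta t_{BC}.
\end{equation}

Under (R), $\Delta t_{SC}$ and $\Delta t_{BC}$ are given by eq.~\eqref{eq:A24} and $\Delta t_{SB}$ by eq.~\eqref{eq:SB}. Equation~\eqref{eq:comp} becomes
\begin{equation}
\label{eq:defect}
\int_{z_B}^{z_s}g\left[P(u^2)-P(u_B^2)\right]\diff z=0\qquad\text{for all } 0<z_B<z_s .
\end{equation}
Differentiate with respect to $z_s$ and let $z_s\to z_B$. Since $u_B(z_B)=1$, we get $P(u(z_B)^2)=P(1)$ for every $z_B$. The function $u(z)=1-z+O(z^2)$ is continuous and not constant, so the polynomial $P(w)-P(1)$ has infinitely many roots and vanishes identically. Conversely, a constant $P$ satisfies eq.~\eqref{eq:defect}. Thus \emph{the A24 formula is compatible with \textup{(L)} and \textup{(R)} if and only if}
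\begin{equation}
\label{eq:zero}
\eta_\cin=\eta_\cia=0 .
\end{equation}
The proof holds for any smooth expansion history and uses only an arbitrarily small range of redshifts.

A more general deformation of the de Sitter symmetries cannot avoid this conclusion. Suppose that for constant $H>0$ the leading delay is $(\ell E)^nF(T)$, where $n\geq1$, $T$ is the cosmic time of flight, and $F$ is any function. By (R), $F$ is the same for all pairs of observers. Let $T_1$ and $T_2$ be the flight times from $S$ to $B$ and from $B$ to $C$. The energy at $B$ is $Ee^{HT_2}$, so eq.~\eqref{eq:comp} reads
\begin{equation}
F(T_1+T_2)=e^{(n+1)HT_2}F(T_1)+F(T_2).
\end{equation}
The left side is symmetric in $T_1$ and $T_2$. Exchanging them and subtracting shows that $F(T)/(e^{(n+1)HT}-1)$ does not depend on $T$. Hence
\begin{equation}
\label{eq:rigid}
F(T)=\eta\,\frac{e^{(n+1)HT}-1}{(n+1)H}=\eta\int_0^{z_s}\frac{(1+z)^n\,\diff z}{H}
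\end{equation}
for some constant $\eta$. This is the JP08 formula of order $n$, and $\eta=F'(0)$ is the locally-flat coefficient. So in de Sitter space (L) and (R) allow no curvature-induced term for any $n$, including the quadratic case, which A24 and OP25 do not cover.

\subsection{Origin of the curvature-induced terms}
\label{sec:origin}

We now show why the symmetry algebra nevertheless produces such terms. In $1+1$ de Sitter space, A24 deform the generators $\mathcal E$, $p$ and $N$ of time translations, space translations and boosts. Their eqs.~(2.1) and (2.2) give the Casimir and the Poisson bracket of the translations,
\begin{align}
\mathcal C&=\mathcal E^2-p^2-2HNp+\ell\left(\alpha\mathcal E^3+\beta\mathcal Ep^2+2\gamma HN\mathcal Ep+4\mu H^2N^2\mathcal E\right),\\
\{\mathcal E,p\}&=Hp-\ell H\mathcal E\left[(\alpha+\gamma-\sigma)p+4\mu HN\right],
\end{align}
with $\eta_\lf=\alpha+\beta$, $\eta_\cin=-\alpha-\gamma+\sigma+2\mu$ and $\eta_\cia=-\mu$.

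For a photon $\mathcal C=0$, and we take $p>0$. At zeroth order in $\ell$ one has $\mathcal E=pu$ and $2HN=p(u^2-1)$. Here $u=1-Hs$, and $s$ is the conformal time at which the photon passes the observer. Equivalently, $s$ is the signed proper distance from the photon to the observer at the observer's time zero. To first order the bracket is then
\begin{equation}
\label{eq:bracket}
\{\mathcal E,p\}=Hp\left[1-\ell p\,u\,P'(u^2)\right].
\end{equation}
We extend the definition of $s$ to first order by
\begin{equation}
\label{eq:ham}
\mathcal E=pu-\tfrac12\ell p^2P(u^2),\qquad u=1-Hs .
\end{equation}
Since $\{\mathcal E,p\}=(\partial\mathcal E/\partial s)\{s,p\}$, eq.~\eqref{eq:bracket} is equivalent to $\{s,p\}=-1$. At $s=0$ we have $\mathcal E^2-p^2=-\ell(\alpha+\beta)p^3$, so $\mathcal C=0$ gives $N=0$. This is the condition for the worldline to cross the observer's origin. A value $s=O(\ell)$ is therefore the locally measured passage time, up to $O(\ell^2)$.

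Now translate the observer by a time $\diff t$, and by a proper distance $\diff\xi$ in the direction of the photon's motion. The flows generated by $\mathcal E$ and $p$ give
\begin{equation}
\label{eq:flow}
\diff s=\diff\xi+\left[Hs-1+\ell pP(u^2)\right]\diff t,\qquad
\diff p=-Hp\,\diff t+O(\ell).
\end{equation}
The difference $\delta s$ between the hard and the soft photon vanishes at the source. It obeys $\diff(\delta s)/\diff t=H\delta s+\ell pP(u^2)$ with $p=(1+z)E$. At the detector it equals
\begin{equation}
\Delta t=\ell E\int(1+z)^2P(u^2)\,\diff t .
\end{equation}
Suppose the translated observer goes from $S$ to $C$ along a path whose comoving distance from us at epoch $z$ is $X(z)/H_0$. Then $Hs=(D-X)/g$ at zeroth order, and
\begin{equation}
\label{eq:path}
\kappa[X]=\int_0^{z_s}g\,P\!\left(\Big[1-\frac{D-X}{g}\Big]^2\right)\diff z .
\end{equation}

For constant $H$ this follows from the algebra alone. For varying $H$ we use the instantaneous $H$ in eq.~\eqref{eq:flow}. The path $X=0$ is a space translation followed by a time translation, which is the ordering adopted in refs.~\cite{Rosati,A24}. It reproduces eq.~\eqref{eq:A24} exactly, for any $h(z)$. The path $X=D$ follows the ray in infinitesimal steps, and it gives $\kappa=\eta_\lf f_\lf$ whatever the other two parameters are. So $\eta_\cin$ and $\eta_\cia$ measure how much the predicted reading of one detector depends on the sequence of translations used to calculate it.

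\subsection{Simple estimates of $\eta_\cin$ and $\eta_\cia$}
\label{sec:est}

One might tolerate an ambiguity that is too small to observe. Even this leaves little room. For GRB~090510 consider three paths: space translation first ($X=0$), along the ray ($X=D$), and time translation first ($X=D(z_s)$). From table~\ref{tab:nodes},
\begin{equation}
\begin{aligned}
a&\equiv\kappa[0]-\kappa[D]=0.544\,\eta_\cin+0.736\,\eta_\cia,\\
b&\equiv\kappa[D(z_s)]-\kappa[D]=-0.707\,\eta_\cin-2.187\,\eta_\cia .
\end{aligned}
\end{equation}
At the edge of the region allowed by OP25, $(\eta_\cin,\eta_\cia)=(-25,21)$, the two orderings differ by $a-b\approx30$. This is a hundred times the width, $0.281$, of the observed interval.

Inverting gives $\eta_\cin=3.26a+1.10b$ and $\eta_\cia=-1.06a-0.81b$. If we ask only that all three predictions lie in the observed interval, then $|a|,|b|\leq0.281$ and
\begin{equation}
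\label{eq:weak}
|\eta_\cin|\leq1.23,\qquad|\eta_\cia|\leq0.53,\qquad\Eqg^\text{(ci)}\geq0.8\Epl .
\end{equation}
This weak requirement, applied to a single burst, already gives twenty times the OP25 limit.

\section{Bayesian limits on the QG parameters}
\label{sec:bayes}

\subsection{A prior from the early Universe}
\label{sec:bbn}

To keep the curvature-induced terms together with (L), one has to give up (R) and reserve the A24 formula for preferred detectors. Suppose that it holds for detectors on our own worldline. Apply eq.~\eqref{eq:comp} to two events $S$ and $B$ on an incoming ray, separated by a short time $\diff t=\diff z/[(1+z)H]$. Using the formula only for $\Delta t_{SC}$ and $\Delta t_{BC}$, we find
\begin{equation}
\Delta t_{SB}=\frac{\Delta t_{SC}-\Delta t_{BC}}{1+z}=\ell E(1+z)P(u^2)\,\diff t .
\end{equation}
A photon of local energy $E_\text{loc}$ moving towards us therefore has a locally measured speed $v$ given by
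\begin{equation}
\label{eq:speed}
\frac1v-1=\frac{E_\text{loc}}{\Epl}\,P(u^2),\qquad u=1-\frac{d}{g(z)},
\end{equation}
where $d/H_0$ is its comoving distance from our worldline. One can instead prefer all detectors at the present epoch. This is how ref.~\cite{Caroff} represents the A24 formula, as a homogeneous time-dependent dispersion relation. In that case eq.~\eqref{eq:speed} holds everywhere with $d=D(z)$.

In the radiation era $1/g$ is proportional to the temperature $T_\gamma$. For thermal photons the $\eta_\cia$ term in eq.~\eqref{eq:speed} then grows as $T_\gamma^5$. This makes nucleosynthesis, a known test of Lorentz violation (e.g., \cite{Lambiase}), unusually sensitive to it. Primordial deuterium is measured to about one percent in gas clouds at $z>2.5$, and its abundance agrees with standard nucleosynthesis \cite{Cooke}. We impose only the following condition.
\begin{itemize}
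\item[(N)] Equation~\eqref{eq:speed} applies in this gas when the deuterium forms, at $T_\gamma=70\,$keV, and the correction it gives for $E_\text{loc}=T_\gamma$ is less than unity in magnitude.
\end{itemize}

At that time $1+z\geq T_\gamma/T_0=2.98\times10^8$, where $T_0=2.35\times10^{-4}\,$eV. With the radiation density parameter $\Omega_\text{r}=9.2\times10^{-5}$ we have
\begin{equation}
1/g\geq\sqrt{\Omega_\text{r}}\,(1+z)>2.8\times10^6 .
\end{equation}
For either choice of preferred detectors,
\begin{equation}
d\geq D(2.5)>D(0.903)+\frac{2.5-0.903}{h(2.5)}>1.1,
\end{equation}
since $h(2.5)=3.77$. Hence $w=u^2>9\times10^{12}$. Condition (N) states that $|P(w)|<\Epl/T_\gamma<1.75\times10^{23}$. By eq.~\eqref{eq:P},
\begin{equation}
\label{eq:bbn}
|\eta_\cia|\leq\frac{|P(w)|+|\eta_\lf|}{w^2-1}+\frac{|\eta_\cin|}{w+1}<3\times10^{-3}.
\end{equation}
The last step holds for $|\eta_\lf|,|\eta_\cin|<10^9$, a range far wider than the GRB data allow. Imposing the same condition at weak freeze-out, $T_\gamma\sim1\,$MeV, would gain five more orders of magnitude, but we do not need them.

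\subsection{Posterior distributions}
\label{sec:post}

We take wide uniform priors, restricted by eq.~\eqref{eq:bbn}. The posterior can then be found in closed form. Let $\kappa_1$ and $\kappa_2$ be the lags of GRBs 221009A and 090510. Solving eq.~\eqref{eq:A24} at the two redshifts gives
\begin{equation}
\label{eq:solve}
\begin{aligned}
\eta_\lf&=8.52\,\kappa_1-0.332\,\kappa_2-0.085\,\eta_\cia,\\
\eta_\cin&=-15.67\,\kappa_1+2.448\,\kappa_2-1.19\,\eta_\cia .
\end{aligned}
\end{equation}
This change of variables is linear. In the posterior, $\kappa_1$ and $\kappa_2$ are therefore the independent Gaussians of table~\ref{tab:data}, and $\eta_\cia$ is uniform. At $\eta_\cia=0$ the means and standard deviations are
\begin{equation}
\eta_\lf=-0.008\pm0.080,\qquad\eta_\cin=0.106\pm0.222 .
\end{equation}
Varying $\eta_\cia$ within eq.~\eqref{eq:bbn} shifts the means by less than $0.0003$ and $0.004$, respectively. We take $\pm1.96$ standard deviations and widen each interval by this shift, so that it holds at least 95\% of the posterior. The result is
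\begin{equation}
\label{eq:main}
-0.17<\eta_\lf<0.15,\qquad-0.34<\eta_\cin<0.55,
\end{equation}
or $\Eqg^\text{(lf)}\gtrsim6\Epl$ and $\Eqg^\text{(ci)}\gtrsim1.8\Epl$.\footnote{The limits of ref.~\cite{Vasileiou} are one-sided. If the interval for GRB~090510 is read as $\pm1.645\sigma_\kappa$ instead of $\pm2\sigma_\kappa$, the curvature-induced limit is still above $1.6\Epl$.}

When only one of $\eta_\lf$ and $\eta_\cin$ is free, with coefficients $f_i$ for the two bursts, its posterior at $\eta_\cia=0$ has mean and variance
\begin{equation}
\bar\eta=V\sum_i\frac{f_i\bar\kappa_i}{\sigma_{\kappa i}^2},\qquad
V=\Big(\sum_i\frac{f_i^2}{\sigma_{\kappa i}^2}\Big)^{-1}.
\end{equation}
In the purely curvature-induced case, $\eta_\lf=0$, this gives $\eta_\cin=0.087\pm0.123$, and a nonzero $\eta_\cia$ shifts the mean by $-1.39\eta_\cia$. In the additive energy case, $\eta_\cin=0$, it gives $\eta_\lf=0.0237\pm0.0445$, with a shift of $-0.44\eta_\cia$.

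Under (L) and (R), eq.~\eqref{eq:zero} makes the last fit, without the shift, the \emph{general} one. It yields $\Eqg^\text{(lf)}\gtrsim9\Epl$, close to the $10\Epl$ that OP25 obtain from six bursts when they switch off the curvature-induced terms by assumption. Table~\ref{tab:results} collects the results.

\begin{table}[t]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llccccc}
\hline\hline
Case & Conditions & $\eta_\lf$ & $\eta_\cin$ & $|\eta_\cia|$ & $\Eqg^\text{(lf)}/\Epl$ & $\Eqg^\text{(ci)}/\Epl$\\
\hline
General & (L), (R) & $-0.064...0.111$ & $0$ & $0$ & $9$ [0.5] & excluded [0.04]\\
General & (L), (N) & $-0.17...0.15$ & $-0.34...0.55$ & $<0.003$ & $6$ [0.5] & $1.8$ [0.04]\\
Curvature-induced & (L), (N) & set to 0 & $-0.16...0.34$ & $<0.003$ & --- & $3$ [0.4]\\
Additive energy & (L), (N) & $-0.065...0.113$ & set to 0 & $<0.003$ & $9$ [5] & $300$ [2]\\
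\hline\hline
\end{tabular}
\caption{95\% credibility intervals and lower limits on the energy scales. The limits of OP25 are in square brackets. The first row is the symmetry-deformed scenario proper. The other rows keep the A24 formula for preferred detectors only.}
\label{tab:results}
\end{table}

\section{Prospects for future tests}
\label{sec:future}

With the degeneracy removed, the limits no longer depend on the poorly measured bursts at $z\gtrsim2$. By eq.~\eqref{eq:solve}, GRBs 221009A and 090510 contribute $0.14$ and $0.17$, in quadrature, to the standard deviation of $\eta_\cin$. A perfect measurement at just one of these redshifts would reduce it by a factor of at most $1.6$. A larger gain requires better measurements at two well-separated redshifts.

Equation~\eqref{eq:rigid} does not exclude effects that vanish in de Sitter space and are driven by the variation of $H$. A simple example within the general class of ref.~\cite{Pfeifer} replaces $P$ by $\eta_\lf+\eta_q(1+q)$, where $q=(1+z)h'/h-1$ is the deceleration parameter. This law is local, so it obeys eq.~\eqref{eq:comp} for all comoving observers. Since $[(1+z)g]'=2g-(1+q)g$, the coefficient of $\eta_q$ in $\kappa$ is
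\begin{equation}
f_q=2f_\lf+1-(1+z_s)\,g(z_s),
\end{equation}
which equals $0.0854$ and $0.859$ for the two bursts. Proceeding as in eq.~\eqref{eq:solve}, we get $\eta_q=-20.5\kappa_1+3.21\kappa_2$, and so $-0.43<\eta_q<0.71$ at 95\% credibility. The scale of this effect is also above the Planck energy, at $\gtrsim1.4\Epl$. Laws of this kind remain consistent targets for multi-source searches.

\section{Conclusion}
\label{sec:concl}

If local time readings are unambiguous, TOF delays compose according to eq.~\eqref{eq:comp}. In the absence of a preferred observer, this law forces both curvature-induced parameters of the symmetry-deformed scenario to vanish. The limit $\Eqg^\text{(ci)}\gtrsim0.04\Epl$ is then replaced by an exclusion at all scales, and the general limit on the locally-flat scale rises from $0.5\Epl$ to $9\Epl$.

A large improvement remains when either condition is relaxed. If the prediction may depend on the order of translations, but only within the precision of GRB~090510, then $\Eqg^\text{(ci)}\geq0.8\Epl$. If the formula is kept only for preferred detectors, the nucleosynthesis condition and the GRB data give $\Eqg^\text{(ci)}\gtrsim1.8\Epl$ and $\Eqg^\text{(lf)}\gtrsim6\Epl$.

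There are three caveats. First, our results concern the A24 formula as a law of propagation. If it is used only as a fitting function over the GRB redshift range, with none of the above conditions, we do not improve on OP25. Second, condition (N) extends a first-order formula to the radiation era, where unknown higher-order terms could halt its growth, and we have not computed abundances in such a theory. Equations~\eqref{eq:zero}, \eqref{eq:rigid} and \eqref{eq:weak} do not use this condition. Third, the numerical limits inherit the published intervals and their Gaussian approximation, and they assume that intrinsic lags do not cancel a QG delay in either burst. The vanishing of the curvature-induced terms, eq.~\eqref{eq:zero}, is independent of the data.

\end{document}
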